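\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\hfill $\square$}
\newcommand{\pth}{\rightsquigarrow}

\title{A proof of the Sawada--Williams conjecture:\\ The three largest flips suffice, even for burnt pancakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Big-3 pancake graph is the cubic Cayley graph of the symmetric group $S_n$ generated by the prefix reversals of lengths $n$, $n-1$ and $n-2$. Sawada and Williams conjectured that it is Hamiltonian. We prove this for every $n\ge 4$, with an explicit cycle, and we prove the same for signed permutations.
\end{abstract}

\section{Introduction}

Lov\'asz asked in 1969 whether every connected vertex-transitive graph has a Hamilton path \cite{lov}. A companion conjecture says that every connected Cayley graph on at least three vertices has a Hamilton cycle. It is known for sufficiently dense Cayley graphs \cite{bed}, and connected vertex-transitive graphs are now known to contain cycles of linear length \cite{ma}. For cubic Cayley graphs, the classical results require a short relation: two commuting involutions among the generators \cite{rap,pak}, or two generators whose product has order three \cite{gm}.

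Prefix reversals, or \emph{flips}, give a natural test case. The flip $r_k$ reverses the first $k$ entries of a permutation. For a signed permutation (a stack of \emph{burnt} pancakes) it also changes their signs. When all flips are allowed, the Cayley graph is Hamiltonian, see Zaks \cite{zaks} and, for both versions, Sawada and Williams \cite{swg}. Bass and Sudborough \cite{bs} found several triples of flips that generate $S_n$, among them $\{r_n,r_{n-1},r_{n-2}\}$. No two of these three flips commute. Sawada and Williams \cite{sws} conjectured that the resulting cubic graph is Hamiltonian; see also \cite{kon}. To our knowledge, this had been confirmed only for small $n$, by computer.

Our approach resembles Kardo\v s's proof that cubic polyhedra with faces of size at most six are Hamiltonian \cite{kar}, which builds on \cite{gm,mar}. He starts from a $2$-factor with many resonant hexagons, each of which can be switched so as to merge three cycles. The theorem of Payan and Sakarovitch \cite{ps} selects hexagons that merge everything in a tree-like way, and a local operation corrects the parity of the number of cycles when it is wrong. Our proof has a similar outline. Our resonant faces are long, so the theorem of \cite{ps} does not apply, and in fact no tree-like selection exists. We let a face meet one cycle several times, and we control the outcome by induction. At every second level the parity is wrong, and we correct it on an octagon.

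The faces we switch are the undirected counterparts of the alternating cycles used by Sawada and Williams for the sigma-tau problem \cite{swt}. Inserting the symbols one at a time is a standard device for permutation Gray codes, see e.g.\ \cite{zaks,hrw}.

Our main result is the following.

\begin{theorem}
The Cayley graph generated by the flips $r_n$, $r_{n-1}$ and $r_{n-2}$ is Hamiltonian, both on the permutations of $n\ge 4$ symbols and on the signed permutations of $n\ge 3$ symbols.
\label{th:main}
\end{theorem}

In Section \ref{sec:pre} we describe the graph by means of cyclic words and reduce Theorem \ref{th:main} to Theorem \ref{th:fit}, which is proved in Section \ref{sec:pro}. Section \ref{sec:rule} gives the cycle explicitly for unsigned permutations. The proofs use neither a computer nor any of the results quoted above.

\section{Preliminaries}
\label{sec:pre}

We treat the two statements of Theorem \ref{th:main} together, as the \emph{plain} and the \emph{burnt} case. We put $\bar x=x$ in the plain case and $\bar x=-x$ in the burnt case, and we call $|x|$ the \emph{symbol} of $x$. Thus
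$$
r_k(p_1\dots p_n)=\bar p_k\dots \bar p_1\,p_{k+1}\dots p_n .
$$
Let $G$ be the graph in Theorem \ref{th:main}. Its edges given by $r_n$, $r_{n-1}$ and $r_{n-2}$ are called $a$-edges, $b$-edges and $c$-edges, respectively. The two ends of a $c$-edge have the same last entry, and we call its symbol the \emph{label} of the edge.

\subsection{First reduction: circles}

Cyclic words are taken up to rotation, but not up to reversal. A \emph{circle} on a set $\Sigma$ of symbols is a cyclic word
$$
x_1\dots x_k \quad\text{(plain case)},\qquad
x_1\dots x_k\,\bar x_1\dots\bar x_k \quad\text{(burnt case)},
$$
where $|x_1|,\dots,|x_k|$ is an ordering of $\Sigma$. A \emph{gap} is the place between two consecutive entries. In the burnt case, whenever we insert, delete or interchange entries, we do the same with their negatives on the opposite side of the circle.

Let $m=n-3$ in the plain case and $m=n-2$ in the burnt case. All our circles contain the symbols greater than $m$. A circle is \emph{positive} if these symbols appear in the cyclic order
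$$
n-2,\ n-1,\ n\quad\text{(plain case)},\qquad
n-1,\ n,\ \overline{n-1},\ \bar n\quad\text{(burnt case)}.
$$
Of a circle and its reverse, exactly one is positive. Moving an entry whose symbol is at most $m$ preserves positivity.

Let $B$ be a circle on $\{1,\dots,n\}$ and let $x$ be an entry of $B$. We denote by $x_B^+$ the word formed by the first $n$ entries met when we leave $x$ in the forward direction. The word $x_B^-$ is defined in the same way with the backward direction. If $x$ is followed by $x_1,\dots,x_{n-1}$, then
\begin{equation}
x_B^+=x_1\dots x_{n-1}\,\bar x,\qquad
x_B^-=\bar x_{n-1}\dots\bar x_1\,\bar x .
\label{eq:pm}
\end{equation}

\begin{lemma}
Every vertex of $G$ can be written in exactly one way as $x_B^+$ or $x_B^-$ with $B$ positive. Moreover, if $y$ is the successor of $x$ in a circle $B$, and $B'$ is obtained by interchanging $x$ and $y$, then
$$
x_B^-x_B^+ \text{ is a $b$-edge},\qquad
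x_B^+y_B^- \text{ is an $a$-edge},\qquad
x_B^-x_{B'}^+ \text{ is a $c$-edge}.
$$
\label{le:edges}
\end{lemma}

Proof. By (\ref{eq:pm}), a vertex equals $x_B^+$ for exactly one circle $B$, positive or not, and one entry $x$. Reversing $B$ interchanges $x_B^+$ and $x_B^-$. This gives the first claim.

Use the notation of (\ref{eq:pm}), so that $y=x_1$. Then
\begin{align*}
r_{n-1}(x_B^+)&=\bar x_{n-1}\dots\bar x_1\,\bar x=x_B^-,\\
r_n(x_B^+)&=x\,\bar x_{n-1}\dots\bar x_1=y_B^-,\\
r_{n-2}(x_B^-)&=x_2\dots x_{n-1}\,\bar x_1\,\bar x=x_{B'}^+ .
\end{align*}
\ep

\medskip

From now on all circles are positive. We write $x_B$ for the $b$-edge $x_B^-x_B^+$. The $c$-edges at $x_B^-$ and $x_B^+$ have label $|x|$.

\subsection{Resonant faces and octagons}

The $a$-edges and the $b$-edges form a $2$-factor $F$ of $G$. By Lemma \ref{le:edges}, it has one cycle for each circle $B$ on $\{1,\dots,n\}$. This cycle goes once around $B$ and passes each entry $x$ from $x_B^-$ to $x_B^+$. To \emph{switch} a cycle of $G$ in a subgraph means to take the symmetric difference of their edge sets.

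Let $s$ be an entry with $|s|\le m$, and let $S$ be a circle on the other $n-1$ symbols. Inserting $s$ into the consecutive gaps of $S$ gives circles $B_1,\dots,B_d$. By Lemma \ref{le:edges},
$$
s_{B_1}^+\,s_{B_1}^-\,s_{B_2}^+\,s_{B_2}^-\dots s_{B_d}^+\,s_{B_d}^-
$$
is a cycle whose edges are alternately $b$-edges and $c$-edges. We call it the \emph{face} of $s$ and $S$. It is \emph{resonant}, in the sense that every second edge belongs to $F$, and switching it in $F$ merges $d$ cycles into one.

Tree-like merging alone cannot succeed. In the plain case $F$ has $(n-1)!/2$ cycles and $d=n-1$. A tree of $h$ faces would require $(n-1)!/2=h(n-2)+1$, which is impossible for $n\ge5$, since $n-2$ divides the left-hand side. We therefore need a second kind of cycle.

\begin{lemma}
Let $s$ be the successor of $w$ in a circle $A$ on $\{1,\dots,n\}$, with $|s|\le m$. Let $B$ be obtained by interchanging $w$ and $s$. Then
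$$
w_A^-\;w_A^+\;s_A^-\;s_A^+\;s_B^-\;s_B^+\;w_B^-\;w_B^+
$$
is a cycle of $G$ whose edges are of types $b,a,b,c,b,a,b,c$, in this order.
\label{le:oct}
\end{lemma}

Proof. Apply Lemma \ref{le:edges} to the pair $w,s$ in $A$ and to the pair $s,w$ in $B$. \ep

\medskip

We call this cycle the \emph{octagon} of $A$ and $B$.

\subsection{Second reduction: classes and ports}

Let $0\le j\le m$ and let $R$ be a circle on $\{j+1,\dots,n\}$. We say that $R$ has \emph{level} $j$. Its \emph{class} $V(R)$ consists of the vertices $x_B^{\pm}$ such that deleting the symbols $1,\dots,j$ from $B$ gives $R$.

A cycle $K$ of $G$ is \emph{good} for $R$ if its vertex set is $V(R)$ and all its $c$-edges have label at most $j$. Since $G$ is cubic, such a cycle has the following property:
\begin{equation}
\text{if $x_B^{\pm}\in V(R)$ and $|x|>j$, then $K$ uses the $a$-edge and the $b$-edge at $x_B^\pm$.}
\label{eq:good}
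\end{equation}

A face of a larger symbol may run through $V(R)$ along $j+1$ consecutive $b$-edges. The next definitions record what switching it does to $K$.

A \emph{port} of $R$ is a pair $(w,u)$, where $w$ is an entry of $R$ and $u=u_1\dots u_j$ is a word with $|u_i|=i$ for all $i$. In the plain case this means $u=12\dots j$. Let $v$ be the successor of $w$ in $R$. For $0\le i\le j$, let $D_i$ be the circle obtained from $R$ by replacing $w$ with
$$
u_1\dots u_i\;w\;u_{i+1}\dots u_j .
$$
The \emph{entrance}, the \emph{exit} and the \emph{marked edge} of the port are
$$
w_{D_0}^+,\qquad w_{D_j}^-,\qquad v_{D_j},
$$
respectively. Given a good cycle $K$, let $K'$ be obtained from $K$ by
\begin{itemize}
\item deleting the $b$-edges $w_{D_0},\dots,w_{D_j}$, and
\item adding the $c$-edges $w_{D_{i-1}}^-w_{D_i}^+$ for $1\le i\le j$.
\end{itemize}
By (\ref{eq:good}), the deleted edges and the marked edge belong to $K$, and the added edges do not. Hence the entrance and the exit have degree $1$ in $K'$, and all other vertices of $V(R)$ have degree $2$.

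A \emph{through path} is a path from the entrance to the exit with vertex set $V(R)$, all of whose $c$-edges belong to $K'$. We say that $K$ \emph{fits} the port if the appropriate one of the following conditions holds.
\begin{enumerate}
\item[(E)] For even $j$: the graph $K'$ is a through path, and on the way from the entrance to the exit it passes the marked edge from $v_{D_j}^-$ to $v_{D_j}^+$.
\item[(O)] For odd $j$: the graph $K'$ is the disjoint union of a path from the entrance to the exit and one cycle containing the marked edge. In addition, a through path exists.
\end{enumerate}

\begin{theorem}
For every circle $R$ of level $j$, $0\le j\le m$, and every port of $R$, there is a good cycle for $R$ that fits the port.
\label{th:fit}
\end{theorem}

\begin{lemma}
Theorem \ref{th:fit} implies Theorem \ref{th:main}.
\end{lemma}

Proof. There is only one positive circle of level $m$. By Lemma \ref{le:edges} its class is $V(G)$, so a good cycle for it is a Hamilton cycle of $G$. \ep

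\section{Proof of Theorem \ref{th:fit}: Finding a good cycle}
\label{sec:pro}

We use induction on $j$. If $j=0$, let $K$ be the cycle of $F$ that belongs to $R$. It has no $c$-edges, so it is good. The graph $K'=K-w_R$ is a path that starts at $w_R^+$, continues with $v_R^-$ and $v_R^+$, and ends at $w_R^-$. Thus (E) holds.

Now let $j\ge1$, and fix $R$ and a port $(w,u)$, with $v$ and $D_0,\dots,D_j$ as above. Put
$$
s=u_j,\qquad u'=u_1\dots u_{j-1},\qquad A=D_{j-1},\qquad B=D_j .
$$
The circle $A$ reads $u'\,w\,s\,v$ around $w$, and the circle $B$ reads $u'\,s\,w\,v$. So the octagon of $A$ and $B$ is the cycle displayed in Lemma \ref{le:oct}.

\subsection{Phase 1: Cut the class and choose a face}

Let $g_0,\dots,g_{\ell-1}$ be the gaps of $R$ in forward order, where $g_0$ lies just before $w$. Then $g_1$ lies between $w$ and $v$. We have $\ell\ge3$ in the plain case, and $\ell\ge 4$ is even in the burnt case. Let $R_h$ be the circle of level $j-1$ obtained by inserting $s$ into $g_h$. The classes $V(R_0),\dots,V(R_{\ell-1})$ partition $V(R)$.

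Let $S$ be obtained from $R$ by inserting the word $u'$ into $g_0$, and let $\Phi$ be the face of $s$ and $S$. We call $h$ \emph{special} if $h=0$, or if we are in the burnt case and $h=\ell/2$. The index $1$ is not special. Let $z_h$ be the word that $S$ has in the gap $g_h$. Thus $z_0=u'$, in the burnt case $z_{\ell/2}=\bar u_1\dots\bar u_{j-1}$, and $z_h$ is empty if $h$ is not special.

The face $\Phi$ runs through $V(R_0),\dots,V(R_{\ell-1})$ in this order. Its part in $V(R_h)$ is a path, along which $s$ moves from the beginning to the end of $z_h$. Let $I_h$ and $O_h$ be the first and the last vertex of this path. The remaining edges of $\Phi$ are the $c$-edges $O_hI_{h+1}$, with indices modulo $\ell$.

If $h$ is special, then $(s,z_h)$ is a port of $R_h$ with entrance $I_h$ and exit $O_h$. If $h$ is not special, then $I_hO_h$ is a single $b$-edge of the entry $s$.

\subsection{Phase 2: Merge the cycles along the face}

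By the induction hypothesis, we can choose a good cycle $K_h$ for each $R_h$ so that
\begin{itemize}
\item $K_h$ fits the port $(s,z_h)$ if $h$ is special, and
\item $K_1$ fits the port $(w,u')$ of $R_1$.
\end{itemize}
For the other indices any good cycle will do. The graphs $K_0'$ and $K_1'$ are taken with respect to these ports.

If $h$ is special, let $Q_h$ be a through path; for $j-1$ even we take $Q_h=K_h'$. If $h$ is not special, let $Q_h=K_h-I_hO_h$. The edge $I_hO_h$ does belong to $K_h$, by (\ref{eq:good}), because $|s|>j-1$. In both cases $Q_h$ is a path from $I_h$ to $O_h$ with vertex set $V(R_h)$.

The paths $Q_h$ and the edges $O_hI_{h+1}$ form a cycle $K$ with vertex set $V(R)$. Every $c$-edge of $K$ belongs to some $K_h$ or to $\Phi$, so its label is at most $j$. Hence $K$ is good for $R$. It remains to show that it fits $(w,u)$.

We first locate the relevant vertices. The port $(s,u')$ of $R_0$ has last circle $B$, and the successor of $s$ in $R_0$ is $w$. So
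\begin{equation}
\text{its exit is $O_0=s_B^-$ and its marked edge is $w_B$.}
\label{eq:zero}
\end{equation}
The port $(w,u')$ of $R_1$ has the circles $D_0,\dots,D_{j-1}=A$, and the successor of $w$ in $R_1$ is $s$. It has the same entrance $I=w_{D_0}^+$ as the port $(w,u)$, and
\begin{equation}
\text{its exit is $w_A^-$ and its marked edge is $s_A$.}
\label{eq:one}
\end{equation}
Moreover, $I_1=s_A^+$ and $O_1=s_A^-$, so $Q_1=K_1-s_A$.

Let $L$ be the path of $K$ complementary to $Q_1$. It starts at $s_A^-$, runs through $Q_2,\dots,Q_{\ell-1},Q_0$, and ends with the edge $s_B^-s_A^+$. By (\ref{eq:good}), it contains the subpath
\begin{equation}
s_B^+\;w_B^-\;w_B^+\;v_B^-\;v_B^+
\label{eq:sub}
\end{equation}
in one of its two directions. The circles $D_0,\dots,D_{j-1}$ lie in the class of $R_1$, and $D_j=B$ lies in the class of $R_0$. Therefore
\begin{equation}
K'=(K_1'-s_A)\;\cup\;(L-w_B)\;\cup\;\{w_A^-w_B^+\}.
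\label{eq:rec}
\end{equation}

\subsection{Phase 3: Even levels}

Let $j$ be even. Then $K_1$ satisfies (O). By (\ref{eq:one}), the graph $K_1'$ consists of a path $P$ from $I$ to $w_A^-$ and a cycle $C$ containing $s_A$.

Replacing the edge $s_A$ of $C$ by the path $L$ gives a cycle that contains (\ref{eq:sub}). Deleting $w_B$ from it leaves a path that starts with $w_B^+\,v_B^-\,v_B^+$ and ends at $w_B^-$. By (\ref{eq:rec}), the graph $K'$ consists of $P$, the edge $w_A^-w_B^+$, and this path.

So $K'$ is a through path, and it passes the marked edge from $v_B^-$ to $v_B^+$. This proves (E).

\subsection{Phase 4: Odd levels and the change of parity}

Let $j$ be odd. Then both $K_0$ and $K_1$ satisfy (E). We write $p\pth q$ for a subpath from $p$ to $q$, possibly of length zero.

By (\ref{eq:one}), the path $K_1'$ passes from $s_A^-$ to $s_A^+$ on its way from $I$ to $w_A^-$. It reaches $s_A^-$ along the $a$-edge $w_A^+s_A^-$, by (\ref{eq:good}). Hence
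$$
K_1'=I\pth w_A^+,\ s_A^-,\ s_A^+\pth w_A^- .
$$
By (\ref{eq:zero}), the path $Q_0=K_0'$ passes from $w_B^-$ to $w_B^+$. So $L$ traverses (\ref{eq:sub}) in the direction in which it is written, and
$$
L=s_A^-\pth s_B^+,\ w_B^-,\ w_B^+\pth s_B^-,\ s_A^+ .
$$
This gives four disjoint paths
\begin{align*}
P_1&=I\pth w_A^+, & P_2&=s_A^+\pth w_A^-,\\
P_3&=s_A^-\pth s_B^+, & P_4&=w_B^+\pth s_B^-,
\end{align*}
which together cover $V(R)\setminus\{w_B^-\}$. The marked edge $v_B$ lies on $P_4$.

By (\ref{eq:rec}), the graph $K'$ consists of the path $P_1\,P_3\,w_B^-$ and the cycle $P_2\,P_4$. This is the first part of (O).

We have one component too many, and we remove it by switching the octagon of $A$ and $B$. Its $a$-edges $w_A^+s_A^-$ and $s_B^+w_B^-$ and its $c$-edges $w_A^-w_B^+$ and $s_B^-s_A^+$ are exactly the edges of $K'$ outside $P_1,\dots,P_4$. The switch replaces them by the $b$-edges $w_A$, $s_A$, $s_B$ and $w_B$. The result is
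$$
\underbrace{I\pth w_A^+}_{P_1},\quad
\underbrace{w_A^-\pth s_A^+}_{P_2\text{ reversed}},\quad
\underbrace{s_A^-\pth s_B^+}_{P_3},\quad
\underbrace{s_B^-\pth w_B^+}_{P_4\text{ reversed}},\quad
w_B^- .
$$
This is a path from the entrance to the exit with vertex set $V(R)$. No $c$-edge was added, so it is a through path. This proves (O), and completes the proof of Theorems \ref{th:fit} and \ref{th:main}. \ep

\section{An explicit rule for the cycle}
\label{sec:rule}

In this section we consider the plain case, and we write every circle starting from the symbol $n$.

A vertex $x_B^\pm$ is \emph{active} if $x\le n-3$ and the circle obtained by deleting $x$ from $B$ begins with $n\,1\,2\dots(x-1)$.

Suppose that $k\le n-3$ is even and that $B$ begins with $n\,1\,2\dots(k-2)\,x\,y$, where $\{x,y\}=\{k-1,k\}$. Then the four vertices $x_B^\pm$, $y_B^\pm$ are active. We call $x_B^+$ and $y_B^-$ \emph{inner}, and $x_B^-$ and $y_B^+$ \emph{outer}.

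\begin{theorem}
Let $n\ge4$. At each permutation, discard the flip
\begin{itemize}
\item $r_n$, if the permutation is inner;
\item $r_{n-1}$, if it is active but neither inner nor outer;
\item $r_{n-2}$, in all other cases.
\end{itemize}
The remaining flips form a Hamilton cycle of $G$.
\label{th:rule}
\end{theorem}

Proof. Run the construction of Section \ref{sec:pro}, giving each circle of level $j$ the port $(w,12\dots j)$ in which $w$ is the successor of $n$. This agrees with Phase 2, since the successor of $n$ is $s$ in $R_0$ and $w$ in $R_1$. For odd levels, use the through path built in Phase 4.

At a circle $R$ of level $j\ge 1$, the cycle $K$ then arises from the union of the $K_h$ as follows. We switch the face $\Phi$, whose circle $S$ begins with $n\,1\dots(j-1)$. If $j$ is even, we also switch the octagon used in $Q_0$. Its two circles begin with $n\,1\dots(j-2)$, followed by $j-1$ and $j$ in the two possible orders.

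By induction, the final cycle arises from $F$ by switching all these faces and octagons. The faces are pairwise disjoint and cover exactly the active vertices. After they are switched, the unused edge is the $b$-edge at active vertices and the $c$-edge at all others. The octagons are pairwise disjoint and cover exactly the inner and the outer vertices. An octagon contains the $a$-edge and the $b$-edge at an inner vertex, and the $c$-edge and the $b$-edge at an outer vertex. Switching it therefore gives the stated rule. \ep

\medskip

For example, let $n=5$. The three faces of the symbol $1$ merge the twelve cycles of $F$ into three. One face of the symbol $2$ is switched, namely the one through the circles $52134$, $51234$, $51324$ and $51342$, and it leaves two cycles. The octagon of $52134$ and $51234$ joins them.

The conditions in Theorem \ref{th:rule} can be tested in time $O(n)$. So the next permutation on the cycle can be computed in linear time from the current permutation and the last flip.

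\section{Concluding remarks}

The proof relies on the fact that $r_{n-1}$ and $r_{n-2}$ together carry one symbol around the circle and leave the order of the others unchanged. The other generating triples of Bass and Sudborough \cite{bs}, such as $\{r_n,r_{n-1},r_2\}$, do not have this property, and we do not decide whether their Cayley graphs are Hamiltonian.

\end{document}
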